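\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Uin}{U^{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

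\title[A short proof of non-uniqueness for stochastic MHD]
{A short proof of existence and non-uniqueness of probabilistically strong
solutions to 3D stochastic MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li and Zhang showed that the 3D magnetohydrodynamic (MHD) equations with
additive noise and dissipation $(-\Delta)^\alpha$, $1\le\alpha<3/2$, have
infinitely many probabilistically strong solutions from every $L^2$ datum, in a
supercritical range of spaces $L^\gamma_tW^{s,p}_x$. We give a short,
self-contained proof for the whole range. In Els\"asser variables the stress is
one unconstrained matrix. At each step we approximate its largest entry by a
product of two adapted processes whose derivatives have deterministic bounds,
and we cancel that product with one shear flow. The argument needs no geometric
lemma, no mollification of the equation, no stopping time and no inductive
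bound on derivatives or higher moments. It works on the whole half-line, gives
the approximation estimate almost surely, and yields the vanishing noise limit
for every square-integrable deterministic solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Classical stochastic MHD}
On $\T^3=(\R/2\pi\mathbb Z)^3$, consider the system
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\dd u+\big(\nu_1(-\Delta)^\alpha u+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla P\big)\dd t=\dd W^{(1)},\\
&\dd B+\big(\nu_2(-\Delta)^\alpha B+(u\cdot\nabla)B-(B\cdot\nabla)u\big)\dd t=\dd W^{(2)},\\
&\dv u=\dv B=0,\qquad (u,B)(0)=(u_0,B_0),
\end{aligned}\right.
\end{equation}
for a velocity $u$, a magnetic field $B$ and a pressure $P$. Throughout,
$\nu_1,\nu_2>0$ and $\alpha\in[1,3/2)$; the classical equations correspond to
$\alpha=1$. We call a field \emph{solenoidal} if its divergence and its mean
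vanish, and we mark spaces of such fields by the subscript $\sigma$. The data
$u_0,B_0\in L^2_\sigma$ are deterministic. The noises $W^{(1)},W^{(2)}$ are
trace-class Wiener processes in $L^2_\sigma$ on a given space
$(\Omega,\cF,(\cF_t),\mathbf P)$ with a normal filtration, for instance the one
they generate. We fix $T\in(0,\infty]$ and put $I=[0,T]\cap\R$.

\begin{definition}\label{def:sol}
A \emph{probabilistically strong, analytically weak solution} of \eqref{MHD},
or briefly a \emph{solution}, is an adapted process $(u,B)$ such that, almost
surely, $u,B\in C(I;H^{-3}_\sigma)\cap L^2_{\mathrm{loc}}(I;L^2_x)$ and
\begin{align*}
\langle u(t),\varphi\rangle&=\langle u_0+W^{(1)}(t),\varphi\rangle
+\int_0^t\big(\langle u\otimes u-B\otimes B,\nabla\varphi\rangle
-\nu_1\langle u,(-\Delta)^\alpha\varphi\rangle\big)\dd t',\\
\langle B(t),\varphi\rangle&=\langle B_0+W^{(2)}(t),\varphi\rangle
+\int_0^t\big(\langle B\otimes u-u\otimes B,\nabla\varphi\rangle
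-\nu_2\langle B,(-\Delta)^\alpha\varphi\rangle\big)\dd t'
\end{align*}
for all $t\in I$ and all smooth divergence-free $\varphi$.
\end{definition}

Such solutions are constructed by convex integration, which De Lellis and
Sz\'ekelyhidi \cite{DS} brought to the Euler equations and Buckmaster and Vicol
\cite{BV} to the Navier--Stokes equations. By concentrating the perturbations
in time, Cheskidov and Luo \cite{CL2} obtained non-uniqueness in
$L^\gamma_tL^\infty_x$ for all $\gamma<2$, that is, up to an endpoint of the
Lady\v{z}henskaya--Prodi--Serrin condition. For MHD, intermittent shear flows
were introduced by Beekie, Buckmaster and Vicol \cite{BBV} in the ideal case.
The dissipative case was treated by Li, Zeng and Zhang \cite{LZZ1,LZZ2} and by
Nie and Ye \cite{NY}.

For the stochastic Navier--Stokes equations, Hofmanov\'a, Zhu and Zhu
\cite{HZZ1,HZZ2} controlled the noise by stopping times. Chen, Dong and Zhu
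\cite{CDZ} used expectations instead, at the price of carrying higher moments
through the iteration; see also \cite{HZZ3}. Yamazaki \cite{Y1} proved
non-uniqueness in law for stochastic MHD with $\alpha<1$. The results that we
reprove here are due to Cao, Li and Zhang \cite{CLZ}, and we know of no other
proof of them. Yamazaki \cite{Y2} subsequently treated prescribed data in a
different solution class for $1\le\alpha<5/4$, with a scheme based on
\cite{LZZ1}.

The first statement contains \cite[Theorem 1.1]{CLZ}, where the noises take
values in $H^4_\sigma$.

\begin{theorem}\label{thm:classical}
Let $\alpha=1$, and suppose that $W^{(1)},W^{(2)}$ are trace-class Wiener
processes in $H^2_\sigma$. Let $u_0,B_0\in L^2_\sigma$, $1\le\gamma<2$ and
$1\le p\le\infty$. Then \eqref{MHD} has infinitely many solutions, with pairwise
distinct laws, whose paths lie in $L^\gamma_{\mathrm{loc}}(I;L^p_x)$.
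\end{theorem}

\subsection{Hyper-dissipative stochastic MHD}
Put $S_i(t)=\exp(-t(\nu_i(-\Delta)^\alpha+1))$ and
\begin{equation}\label{z}
z_1(t)=S_1(t)u_0+\int_0^tS_1(t-t')\,\dd W^{(1)}(t'),\qquad
z_2(t)=S_2(t)B_0+\int_0^tS_2(t-t')\,\dd W^{(2)}(t').
\end{equation}
The admissible exponents are those of \cite{CLZ}:
\[
\cS=\Big\{(s,\gamma,p)\in[0,3)\times[1,\infty]\times[1,\infty]:\
s<\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha\Big\}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $\alpha\in[1,3/2)$, $(s,\gamma,p)\in\cS$, $r\in[1,\infty)$, $\epsilon>0$ and
$u_0,B_0\in L^2_\sigma$. Let $v,H$ be deterministic smooth solenoidal fields on
$I\times\T^3$ whose time supports are compact subsets of $I\setminus\{0\}$. Then
\eqref{MHD} has a solution such that
\begin{equation}\label{main1}
u-z_1,\ B-z_2\in L^{2r}\big(\Omega;L^2(0,T';L^2_x)\big)
\quad\text{for every finite }T'\le T
\end{equation}
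and, almost surely,
\begin{equation}\label{main2}
\|(u-v-z_1,B-H-z_2)\|_{L^1_tL^2_x}
+\|(u-v-z_1,B-H-z_2)\|_{L^\gamma_tW^{s,p}_x}\le\epsilon .
\end{equation}
As $v,H,\epsilon$ vary, one obtains infinitely many solutions with the datum
$(u_0,B_0)$ and with pairwise distinct laws.
\end{theorem}

\begin{remark}
(i) For $T<\infty$, use $\epsilon/3$ in place of $\epsilon$ and take the
$L^r(\Omega)$ norm of each term in \eqref{main2}. This gives all the assertions
of \cite[Theorem 1.4]{CLZ}, including
\[
u-z_1,\ B-z_2\in L^{2r}_\Omega L^2_tL^2_x\cap L^r_\Omega L^1_tL^2_x\cap
L^r_\Omega L^\gamma_tW^{s,p}_x.
\]
The almost sure bound, the case $T=\infty$ and the weaker hypothesis on the
noise are by-products of the proof.

(ii) Theorem \ref{thm:classical} is not just the case $\alpha=1$, $s=0$ of
Theorem \ref{thm:main}, because the latter controls $u-z_1$ rather than $u$. By
scaling, the heat flow of an $L^2$ datum need not lie in $L^\gamma_tL^\infty_x$
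when $\gamma>4/3$. We deal with this by starting the iteration from a
time-changed heat flow.

(iii) The paper \cite{CLZ} also contains a uniqueness criterion, its
Theorem 1.5. That result is independent of the construction and is not
revisited here.
\end{remark}

\subsection{Vanishing noise limit}
Our iteration can start from a rough field, so the next result takes only a few
more lines. For solutions in $H^{\beta}_{t,x}$ with $\beta>0$, and along a
sequence of noise intensities, it is \cite[Theorem 1.6]{CLZ}.

\begin{theorem}\label{thm:noise}
Let $T<\infty$ and $r\in[1,\infty)$. Let $(\bar u,\bar B)\in L^2_tL^2_x$ be a
deterministic solution of \eqref{MHD} with zero noise. For every
$\kappa\in(0,1]$ there is a solution $(u^\kappa,B^\kappa)$ with the same datum
and with noises $\kappa W^{(1)},\kappa W^{(2)}$ such that
\[
\|(u^\kappa-\bar u,B^\kappa-\bar B)\|_{L^{2r}_\Omega L^2_tL^2_x}\le C\kappa^{1/2},
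\]
where $C$ does not depend on $\kappa$.
\end{theorem}

\subsection{Comments on the proof}
The mechanism that overcomes the dissipation is not new. Shear flows
concentrated near planes come from \cite{BBV}, and concentration by Dirichlet
kernels from \cite{BV}. Concentration in time and the accompanying corrector
come from \cite{CL1,CL2}. These ingredients were combined for MHD in
\cite{LZZ2,NY}, and up to lower-order factors our scales are those of
\cite{LZZ2,CLZ}. What we simplify is the scheme built around this mechanism, in
three ways.

\smallskip\noindent\emph{One entry of one stress.}
In the variables $U^\pm=u\pm B$ of Els\"asser \cite{El}, the nonlinearity is the
product $U^+\otimes U^-$ of two independent unknowns. These variables are
familiar in convex integration for ideal MHD \cite{FLS,GS}. Here they allow us
to factor an entry $f$ of the stress as $|f|^{1/2}\cdot\sgn(f)|f|^{1/2}$, in the
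way Modena and Sz\'ekelyhidi \cite{MS} factor the defect of the transport
equation. We remove one rank-one piece at a time, an idea that goes back to
Nash \cite{Na}, so different flows never have to be kept apart. This replaces
the two geometric lemmas, the two families of amplitudes and the auxiliary
matrix that couples them in \cite{CLZ}.

\smallskip\noindent\emph{Density in place of moment estimates.}
We regularize only the two factors, never the equation or the current iterate.
Adapted processes whose derivatives are bounded uniformly in $\omega$ are dense
in the space where the factors live. Once two such amplitudes are fixed, every
estimate on the perturbation is deterministic. As in \cite{MS,CDZ}, the
frequency is chosen last. The current iterate, which contains the noise and the
datum, enters through one cross term, and square integrability suffices to
handle that term. Hence there are no commutator errors, no estimates of
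composite functions, no inductive bounds on derivatives or higher moments, and
no separate analysis near $t=0$.

\smallskip\noindent\emph{One frequency shell.}
The principal perturbation is a trigonometric polynomial with spectrum in an
annulus. The Leray projection makes it divergence-free, and Bernstein's
inequality gives the linear estimates in every $L^p$, including $p=1,\infty$.

\medskip
Section \ref{sec:iter} states the iteration step. Sections \ref{sec:flows} and
\ref{sec:stress} prove it, and Section \ref{sec:proofs} deduces the theorems.
Two standard lemmas, on density and on Fourier multipliers, are proved in the
Appendix.

\medskip\noindent\textbf{Notation.}
Time norms are taken over $I$ unless stated otherwise. We write
$(f\otimes g)_{ij}=f_ig_j$, $(\nabla f)_{ij}=\partial_jf_i$ and
$(\dv R)_i=\sum_j\partial_jR_{ij}$, and $e_1,e_2,e_3$ is the standard basis. The
Leray projection $\PP$ onto solenoidal fields equals
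$\mathrm{Id}-\nabla\Delta^{-1}\dv$ on mean-free fields. It acts on pairs of
fields componentwise. The \emph{spectrum} of a function is the support of its
spatial Fourier transform. The space $W^{s,p}$ may be understood in either the
Slobodeckij or the Bessel potential sense.

\section{Main iterative estimates}\label{sec:iter}

Set $U=(U^+,U^-)=(u+B,u-B)$. In the same way, form $\Uin$, $W$, $Z$ and $V$ from
$(u_0,B_0)$, $(W^{(1)},W^{(2)})$, $(z_1,z_2)$ and $(v,H)$. For a pair $U$ and a
matrix field $R$, define
\begin{gather*}
(AU)^\pm=(-\Delta)^\alpha\Big(\frac{\nu_1+\nu_2}{2}U^\pm+\frac{\nu_1-\nu_2}{2}U^\mp\Big),
\qquad \cL=\partial_t+A,\\
Q(U)=U^+\otimes U^-,\qquad \cD R=\big(\PP\dv R,\ \PP\dv R^\top\big).
\end{gather*}
The maps $A:L^2\to H^{-3}$ and $\cD:L^1\to H^{-3}$ are bounded, since
$2\alpha<3$ and $L^1\subset H^{-2}$. The symmetric part of $Q(U)$ is
$u\otimes u-B\otimes B$ and its skew part is $B\otimes u-u\otimes B$. Adding and
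subtracting the identities of Definition \ref{def:sol} therefore shows that they
are equivalent to the case $R=0$ of
\begin{equation}\label{relaxed}
U(t)=\Uin+W(t)-\int_0^t\big(AU+\cD Q(U)-\cD R\big)\dd t'
\quad\text{in }H^{-3},\qquad t\in I.
\end{equation}

For a solenoidal pair $F$, let
\[
\cR F=\nabla\Delta^{-1}F^++(\nabla\Delta^{-1}F^-)^\top .
\]
If $\dv f=0$, then $\dv\nabla f=\Delta f$ and $\dv(\nabla f)^\top=0$. Hence
\begin{equation}\label{inverse}
\cD\cR F=F .
\end{equation}
The operator $\cR$ is a Fourier multiplier, homogeneous of degree $-1$. In
particular it maps $H^{-1}_\sigma$ boundedly into $L^2$.

Fix $r\in[1,\infty)$ and $(s,\gamma,p)\in\cS$. Let $\cX$ and $\cY$ be the Banach
spaces of progressively measurable functions on $\Omega\times I\times\T^3$ with
the norms
\[
\|f\|_\cX=\Big\|\int_I\int_{\T^3}|f|^2e^{-t}\,\dd x\,\dd t\Big\|_{L^r(\Omega)}^{1/2},
\qquad
\|f\|_\cY=\Big\|\int_I\int_{\T^3}|f|\,e^{-t}\,\dd x\,\dd t\Big\|_{L^r(\Omega)} .
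\]
The weight matters only if $T=\infty$. For vectors and pairs, $|\cdot|$ is the
Euclidean length. For matrices we use $\|R\|_\cY=\sum_{i,j}\|R_{ij}\|_\cY$.
Scalar functions satisfy
\begin{equation}\label{holder}
\|f_1f_2\|_\cY\le\|f_1\|_\cX\|f_2\|_\cX,\qquad
\big\||f|^{1/2}\big\|_\cX^2=\|f\|_\cY .
\end{equation}
We also use the pathwise norm
$\|w\|_\star=\|w\|_{L^1_tL^2_x}+\|w\|_{L^\gamma_tW^{s,p}_x}$.

A \emph{relaxed solution} is a couple $(U,R)\in\cX\times\cY$ such that $U$ is
adapted, $U^\pm$ have continuous paths in $H^{-3}_\sigma$, and \eqref{relaxed}
holds almost surely. No symmetry and no further regularity is required of $R$.

\begin{definition}\label{def:test}
A \emph{test process} is an adapted function $f(\omega,t,x)$, smooth in
$(t,x)$, with the following properties.
\begin{itemize}
\item[(i)] The function $f$ and each of its derivatives are bounded on
$\Omega\times I\times\T^3$.
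\item[(ii)] There are a compact interval $J\subset(0,T)$ and a number $K$, both
deterministic, such that $f$ vanishes for $t\notin J$ and has spectrum in
$\{|\xi|\le K\}$.
\end{itemize}
\end{definition}

Test processes are preserved by sums, products, derivatives and Fourier
multipliers. They are also preserved by multiplication with deterministic
smooth functions of $t$ and deterministic trigonometric polynomials in $x$. By
Lemma \ref{lem:density} they are dense in $\cX$.

\begin{proposition}[Iteration step]\label{prop:step}
Let $(U,R)$ be a relaxed solution and let $\eta>0$. There is a relaxed solution
$(U+w,R')$, with $w$ a test process, such that
\begin{equation}\label{step}
\|w\|_\cX\le2\|R\|_\cY^{1/2},\qquad
\sup_{\omega\in\Omega}\|w\|_\star\le\eta,\qquad
\|R'\|_\cY\le\tfrac{9}{10}\|R\|_\cY .
\end{equation}
\end{proposition}

If $R=0$, take $w=0$ and $R'=0$. In the next two sections we assume
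$\|R\|_\cY>0$. We construct $w$ and $R'$ depending on one integer $n$, and we
show that \eqref{step} holds for all large $n$.

\section{Els\"asser flows}\label{sec:flows}

\subsection{Intermittent profiles}
For $n\in\mathbb N$, set
\begin{equation}\label{param}
\lambda=n2^n,\qquad \tau=\lambda^{2\alpha},\qquad
\mu=\lceil n^6\lambda^{2\alpha-2}\rceil .
\end{equation}
Since $0\le2\alpha-2<1$, we have $n\mu/\lambda\to0$ and $\log(2\mu)\lesssim n$.
The spatial profile is
\[
\phi(y)=\sqrt{2/\mu}\,\sum_{m=1}^{\mu}\cos\big((\lambda+mn)y\big).
\]
For the temporal profile, fix $G\in C_c^\infty((0,1))$ with $\int G^2=1$. Let
$g$ be the smooth $1/n$-periodic function that equals $\tau^{1/2}G(n\tau t)$ on
$[0,1/n]$. Put
\[
\Phi(y)=\int_0^y(\phi^2-1),\qquad h(t)=\int_0^t(g^2-1),
\]
so that
\begin{equation}\label{split}
g(t)^2\phi(y)^2=1+h'(t)+g(t)^2\,\Phi'(y).
\end{equation}

\begin{lemma}\label{lem:profiles}
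The function $\Phi$ is $2\pi/n$-periodic, and $|\Phi|\le2\pi/n$, $|h|\le1/n$.
For $1\le\rho\le\infty$ and every bounded interval $J$,
\[
\|\phi\|_{L^\rho(\T)}\lesssim n\,\mu^{\frac12-\frac1\rho},\qquad
\|g\|_{L^\rho(J)}\lesssim\tau^{\frac12-\frac1\rho},\qquad
\|g'\|_{L^1(J)}\lesssim n\,\tau^{\frac12},
\]
with constants independent of $n$.
\end{lemma}

\begin{proof}
The function $\phi^2$ has period $2\pi/n$, and its mean is $1$ by orthogonality.
The function $g^2$ has period $1/n$ and mean $1$. This gives the claims on
$\Phi$ and $h$. Summing a geometric series, we find
\[
|\phi(y)|\le\sqrt{2/\mu}\,\min\{\mu,\ |\sin(ny/2)|^{-1}\}.
\]
Thus $\|\phi\|_{L^\infty}\lesssim\mu^{1/2}$ and
$\|\phi\|_{L^1}\lesssim\mu^{-1/2}\log(2\mu)\lesssim n\mu^{-1/2}$, and H\"older's
inequality covers the other $\rho$. On one period, the $L^\rho$ norm of $g$ is
$\tau^{1/2}(n\tau)^{-1/\rho}\|G\|_{L^\rho}$ and the $L^1$ norm of $g'$ is
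$\tau^{1/2}\|G'\|_{L^1}$. Finally, $J$ is covered by $O(n)$ periods.
\end{proof}

\subsection{Amplitudes}
Choose $(i,j)$ with $\|R_{ij}\|_\cY\ge\frac19\|R\|_\cY$, and choose
$k\in\{1,2,3\}\setminus\{i,j\}$. These indices are deterministic, and $i=j$ is
allowed. The functions
\[
a_*=|R_{ij}|^{1/2},\qquad b_*=-\sgn(R_{ij})\,|R_{ij}|^{1/2}
\]
belong to $\cX$ and satisfy
\[
\|(a_*,b_*)\|_\cX^2\le2\|R\|_\cY,\qquad
\|R+a_*b_*\,e_i\otimes e_j\|_\cY\le\tfrac89\|R\|_\cY .
\]
By Lemma \ref{lem:density} and \eqref{holder}, there are scalar test processes
$a,b$ such that, with $M=ab\,e_i\otimes e_j$,
\begin{equation}\label{amplitudes}
\|(a,b)\|_\cX<2\|R\|_\cY^{1/2},\qquad \|R+M\|_\cY<\tfrac9{10}\|R\|_\cY .
\end{equation}
We fix $a,b$, together with $J$ and $K$ as in Definition \ref{def:test} for both
of them.

\emph{Until the end of Section \ref{sec:stress}, implicit constants may depend
on $J$, $K$ and the deterministic bounds for $a,b$ and their derivatives. They
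never depend on $n$ or $\omega$.}

\subsection{The perturbation}
From now on $\phi$, $\Phi$ and $\Phi'$ are evaluated at $y=x_k$. Define the
principal part $\bar w$ and the perturbation $w$ by
\begin{equation}\label{w}
\bar w=g\phi\,(a\,e_i,\ b\,e_j),\qquad w=\PP\bar w-h\,\cD M .
\end{equation}
Then $w$ is a solenoidal test process. In particular it is adapted and
$w(0)=0$. Take $n$ so large that $n\mu+K\le\lambda/2$. The spectrum of $\bar w$
then lies in $\{\lambda/2\le|\xi|\le2\lambda\}$, so Lemma \ref{lem:bernstein}
applies to $\bar w$ and its derivatives.

\begin{lemma}\label{lem:w}
We have
\begin{gather}
\|w-\bar w\|_{L^2_tL^2_x}\lesssim n^{-1},\label{w1}\\
\Big|\int_I\int_{\T^3}\big(|\bar w|^2-a^2-b^2\big)e^{-t}\,\dd x\,\dd t\Big|\lesssim n^{-1},
\qquad \|\bar w\|_{L^2_tL^2_x}\lesssim1,\label{w2}\\
\sup_{\omega\in\Omega}\|w\|_\star\to0\quad\text{as }n\to\infty.\label{w3}
\end{gather}
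\end{lemma}

\begin{proof}
Since $\cD M$ is a fixed test process and $|h|\le1/n$, the term $h\,\cD M$ is
$O(1/n)$ in $L^2_tL^2_x$ and in $\|\cdot\|_\star$. Because $k\notin\{i,j\}$,
\[
\bar w-\PP\bar w=g\,\big(\nabla\Delta^{-1}(\phi\,\partial_ia),\
\nabla\Delta^{-1}(\phi\,\partial_jb)\big).
\]
The $L^2_tL^2_x$ norm of this pair is
$\lesssim\lambda^{-1}\|g\|_{L^2(J)}\|\phi\|_{L^2}\lesssim\lambda^{-1}$, as
$\phi^2$ has mean $1$. This proves \eqref{w1}.

Let $f=(a^2+b^2)e^{-t}$. By \eqref{split} and integration by parts, the integral
in \eqref{w2} equals
\[
\int_I\int_{\T^3}f\,(h'+g^2\Phi')
=-\int_I\int_{\T^3}\big(h\,\partial_tf+g^2\Phi\,\partial_kf\big)=O(1/n).
\]
The second bound in \eqref{w2} follows, since $e^{-t}$ is bounded below on $J$.

Lemmas \ref{lem:bernstein} and \ref{lem:profiles} and the choice \eqref{param}
give
\[
\|\PP\bar w\|_{L^\gamma_tW^{s,p}_x}
\lesssim\lambda^s\|g\|_{L^\gamma(J)}\|\phi\|_{L^p}
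\lesssim n\,\lambda^s\tau^{\frac12-\frac1\gamma}\mu^{\frac12-\frac1p}
\lesssim n^4\lambda^{\,s-\left(\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha\right)} .
\]
The exponent of $\lambda$ is negative by the definition of $\cS$, and
$\lambda\ge2^n$. So the right-hand side tends to $0$. The same bound applies to
the triple $(0,1,2)\in\cS$, and \eqref{w3} follows.
\end{proof}

\subsection{Verification of the estimates on the increment}
The bounds \eqref{w1} and \eqref{w2} are uniform in $\omega$. Hence
\begin{equation}\label{wX}
\|w\|_\cX\to\|(a,b)\|_\cX\quad\text{as }n\to\infty .
\end{equation}
Together with \eqref{amplitudes} and \eqref{w3}, this gives the first two
inequalities of \eqref{step} for all large $n$.

\section{The new stress}\label{sec:stress}

\subsection{The stress generated by the perturbation}

\begin{lemma}\label{lem:E}
There is a matrix-valued test process $E$ such that
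\begin{equation}\label{E}
\cL w+\cD Q(w)=\cD(M+E),\qquad \|E\|_{L^1_tL^1_x}\lesssim n^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $Q(\bar w)=g^2\phi^2M$. So \eqref{split} and \eqref{w} give
\[
\cD Q(\bar w)=\cD M+h'\,\cD M+g^2\,\cD(\Phi'M),\qquad
\cL w=\cL\PP\bar w-h'\,\cD M-h\,\cL\cD M .
\]
The terms with $h'$ cancel in the sum. By \eqref{inverse}, the identity in
\eqref{E} holds with
\[
E=\underbrace{\cR\cL\PP\bar w}_{E_{\mathrm{lin}}}
+\underbrace{g^2\,\cR\cD(\Phi'M)-h\,\cR\cL\cD M}_{E_{\mathrm{osc}}}
+\underbrace{Q(w)-Q(\bar w)}_{E_{\mathrm{cor}}}.
\]

\smallskip\noindent\textbf{$\bullet$ Linear error.}
The multipliers $\cR\PP$ and $\cR A\PP$ are homogeneous of degrees $-1$ and
$2\alpha-1$. By Lemmas \ref{lem:bernstein} and \ref{lem:profiles},
\begin{align*}
\|E_{\mathrm{lin}}\|_{L^1_tL^1_x}
&\lesssim\lambda^{-1}\|\partial_t\bar w\|_{L^1_tL^1_x}
+\lambda^{2\alpha-1}\|\bar w\|_{L^1_tL^1_x}\\
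&\lesssim\big(\lambda^{-1}n\tau^{\frac12}+\lambda^{2\alpha-1}\tau^{-\frac12}\big)\,n\mu^{-\frac12}
\lesssim n^2\lambda^{\alpha-1}\mu^{-\frac12}\le n^{-1}.
\end{align*}

\smallskip\noindent\textbf{$\bullet$ Oscillation error.}
Since $k\notin\{i,j\}$, no derivative falls on $\Phi'$ in
\[
\cD(\Phi'M)=\PP\big(\Phi'\,\partial_j(ab)\,e_i,\ \Phi'\,\partial_i(ab)\,e_j\big).
\]
For $f\in C^1(\T^3)$, the identity $\Phi'f=\partial_k(\Phi f)-\Phi\,\partial_kf$
shows that $\|\Phi'f\|_{H^{-1}}\lesssim n^{-1}\|f\|_{C^1}$. Therefore
$\|\cR\cD(\Phi'M)\|_{L^\infty_tL^2_x}\lesssim n^{-1}$. Moreover
$\|g^2\|_{L^1(J)}\lesssim1$, $|h|\le1/n$, and $\cR\cL\cD M$ is a fixed test
process. It follows that $\|E_{\mathrm{osc}}\|_{L^1_tL^1_x}\lesssim n^{-1}$.

\smallskip\noindent\textbf{$\bullet$ Corrector error.}
By \eqref{w1} and \eqref{w2},
\[
\|E_{\mathrm{cor}}\|_{L^1_tL^1_x}\lesssim
\|w-\bar w\|_{L^2_tL^2_x}\big(\|w\|_{L^2_tL^2_x}+\|\bar w\|_{L^2_tL^2_x}\big)
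\lesssim n^{-1}.\qedhere
\]
\end{proof}

\subsection{Verification of the decay estimate}
Integrate the identity in \eqref{E} in time, using $w(0)=0$, and add it to
\eqref{relaxed}. This shows that $(U+w,R')$ is a relaxed solution, where
\[
R'=(R+M)+E+\big(U^+\otimes w^-+w^+\otimes U^-\big)\in\cY .
\]
By Lemma \ref{lem:E}, $\|E\|_\cY\to0$. For the last bracket, fix $L>0$ and use
\eqref{holder}:
\[
\big\||U|\,|w|\big\|_\cY\le L\,\big\||w|\big\|_\cY
+\big\|U\mathbf 1_{\{|U|>L\}}\big\|_\cX\,\|w\|_\cX .
\]
The first term tends to $0$ as $n\to\infty$, by \eqref{w3}. With \eqref{wX} we
obtain
\[
\limsup_{n\to\infty}\big\||U|\,|w|\big\|_\cY
\le\big\|U\mathbf 1_{\{|U|>L\}}\big\|_\cX\,\|(a,b)\|_\cX .
\]
The right-hand side tends to $0$ as $L\to\infty$, by dominated convergence.
Hence $\|R'\|_\cY\to\|R+M\|_\cY$ as $n\to\infty$. By \eqref{amplitudes}, the
last inequality of \eqref{step} holds for all large $n$. This completes the
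proof of Proposition \ref{prop:step}.\qed

\section{Proof of main results}\label{sec:proofs}

We first pass to the limit in the iteration. The three theorems then differ only
in the starting point.

\begin{proposition}\label{prop:limit}
Let $(U_0,R_0)$ be a relaxed solution and let $\epsilon>0$. Then \eqref{MHD} has
a solution whose Els\"asser pair $U$ satisfies
\[
\|U-U_0\|_\cX\le40\,\|R_0\|_\cY^{1/2},\qquad
\|U-U_0\|_\star\le\epsilon\quad\text{almost surely}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:step} repeatedly, with $\eta=2^{-q-1}\epsilon$ at
step $q\ge0$. We obtain relaxed solutions $(U_q,R_q)$ with
\[
\|R_q\|_\cY\le\big(\tfrac9{10}\big)^q\|R_0\|_\cY,\qquad
\|U_{q+1}-U_q\|_\cX\le2\big(\tfrac9{10}\big)^{q/2}\|R_0\|_\cY^{1/2},\qquad
\|U_{q+1}-U_q\|_\star\le2^{-q-1}\epsilon .
\]
These bounds are summable. So $U_q$ has a limit $U$ in $\cX$, and almost surely
\[
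U_q\to U\ \text{ in }L^2_{\mathrm{loc}}(I;L^2_x),\qquad
R_q\to0\ \text{ in }L^1_{\mathrm{loc}}(I;L^1_x).
\]
Summing the bounds on the increments gives the two stated estimates. Almost
surely, $Q(U_q)\to Q(U)$ in $L^1_{\mathrm{loc}}(I;L^1_x)$. Thus the right-hand
side of \eqref{relaxed} for $(U_q,R_q)$ converges in $H^{-3}$, locally uniformly
in $t\in I$, and so does $U_q(t)$. The limit is an adapted representative of $U$
with continuous paths in $H^{-3}_\sigma$. It satisfies \eqref{relaxed} with
$R=0$ for all $t\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use only basic facts on the stochastic convolutions \eqref{z}; see
\cite[Chapters 5 and 6]{DZ}. The process $Z$ is adapted and Gaussian, it has
continuous paths in $L^2_\sigma\times L^2_\sigma$, and
\begin{equation}\label{Zeq}
Z(t)=\Uin+W(t)-\int_0^t(AZ+Z)\,\dd t'\quad\text{in }H^{-3}.
\end{equation}
Since $\|S_i(t)\|_{L^2\to L^2}\le e^{-t}$, the It\^o isometry bounds
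$\E\|Z(t)\|_{L^2}^2$ uniformly in $t$. As $Z(t)$ is Gaussian, the same is true of
$\E\|Z(t)\|_{L^2}^{2r}$. Minkowski's inequality then gives $Z\in\cX$. Put
\[
U_0=Z+V,\qquad R_0=Q(U_0)+\cR(\cL V-Z).
\]
Then $U_0\in\cX$ and $R_0\in\cY$. By \eqref{Zeq}, \eqref{inverse} and $V(0)=0$,
the couple $(U_0,R_0)$ is a relaxed solution. Proposition \ref{prop:limit} gives
a solution with $U-Z\in\cX$ and $\|U-Z-V\|_\star\le\epsilon$ almost surely.
Returning to $(u,B)$ changes the norms by at most a fixed factor, and $\epsilon$
is arbitrary. This proves \eqref{main1} and \eqref{main2}.

To separate the laws, fix a pair $V$ as in the theorem with
$\|V\|_{L^2_tL^2_x}=1$. Let $\ell(U)=\int_I\langle U,V\rangle\,\dd t$, and take
$\epsilon$ with $\epsilon\|V\|_{L^\infty_tL^2_x}\le1/3$. For $m\in\mathbb N$, let
$U^{(m)}$ be the solution constructed with $mV$ in place of $V$. Then
\[
\big|\E\,\ell(U^{(m)})-\E\,\ell(Z)-m\big|\le1/3 .
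\]
The numbers $\E\,\ell(U^{(m)})$ are thus pairwise distinct, and so are the laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
For $\alpha=1$ and $\gamma<2$ we have $(0,\gamma,p)\in\cS$. Let
$Y(t)=e^{t^{1/4}\Delta}\Uin$. Then $Y\in C(I;L^2_x)$ is solenoidal and
$Y(0)=\Uin$. Plancherel's theorem gives
\[
\|Y(t)\|_{H^2}\lesssim t^{-1/4}\|\Uin\|_{L^2},\qquad
\|\partial_tY(t)\|_{H^{-1}}\lesssim t^{-3/4}\|\nabla Y(t)\|_{L^2}
\lesssim t^{-7/8}\|\Uin\|_{L^2}.
\]
Also $\E\|W(t)\|_{H^2}^{2r}\lesssim t^r$. For $V$ as in Theorem \ref{thm:main},
it follows that
\[
U_0=Y+W+V,\qquad R_0=Q(U_0)+\cR\big(\cL(Y+V)+AW\big)
\]
is a relaxed solution. Since $H^2\subset L^\infty$, the paths of $U_0$ lie in
$L^2_{\mathrm{loc}}(I;L^\infty_x)\subset L^\gamma_{\mathrm{loc}}(I;L^p_x)$. Hence
the solution given by Proposition \ref{prop:limit} also has paths in
$L^\gamma_{\mathrm{loc}}(I;L^p_x)$. The laws are separated as in the previous
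proof, with $Y+W$ in place of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Let $\bar U$ be the Els\"asser pair of $(\bar u,\bar B)$, and let $Z^0\in\cX$ be
the process $Z$ with zero initial datum. By \eqref{Zeq},
\[
U_0=\bar U+\kappa Z^0,\qquad R_0=Q(U_0)-Q(\bar U)-\kappa\,\cR Z^0
\]
is a relaxed solution for the noise $\kappa W$. By \eqref{holder},
$\|R_0\|_\cY\lesssim\kappa$. Proposition \ref{prop:limit} gives a solution with
\[
\|U-\bar U\|_\cX\le\kappa\|Z^0\|_\cX+40\|R_0\|_\cY^{1/2}\lesssim\kappa^{1/2}.
\]
As $T<\infty$, the norm of $\cX$ is equivalent to that of
$L^{2r}_\Omega L^2_tL^2_x$.
\end{proof}

\section{Appendix: Two standard tools}

Mollifying over past times is the usual way to preserve adaptedness; in convex
integration it appears for instance in \cite{HZZ1}.

\begin{lemma}\label{lem:density}
Test processes are dense in $\cX$.
\end{lemma}

\begin{proof}
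Let $f\in\cX$. By truncation and dominated convergence, we may assume that $|f|$
is bounded by a constant and that $f$ vanishes for $t$ outside a deterministic
compact subset of $(0,T)$. Extend $f$ by zero to all $t\in\R$. Let $f_l$ be its
convolution in $t$ with a smooth probability density supported in $[0,1/l]$, and
in $x$ with the Fej\'er kernel of order $l$ on $\T^3$.

Only times up to $t$ contribute to $f_l(t)$, so $f_l$ is adapted. Each derivative
of $f_l$ is bounded by $\sup|f|$ times the $L^1$ norm of the same derivative of
the kernel. Thus $f_l$ is a test process for large $l$. For every $\omega$ we
have $f_l\to f$ in $L^2_tL^2_x$, and $|f_l|\le\sup|f|$. Dominated convergence
gives $f_l\to f$ in $\cX$.
\end{proof}

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $m$ be a matrix-valued symbol, smooth on $\R^3\setminus\{0\}$ and homogeneous
of degree $d\in\R$. Let $\lambda\ge1$, and let $f$ have spectrum in
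$\{\lambda/2\le|\xi|\le2\lambda\}$. Then, for $1\le p\le\infty$ and $0\le s<3$,
\[
\|m(D)f\|_{L^p}\lesssim\lambda^d\|f\|_{L^p},\qquad
\|f\|_{W^{s,p}}\lesssim\lambda^s\|f\|_{L^p},
\]
with constants independent of $\lambda$ and $f$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ on
$\{1/2\le|\xi|\le2\}$. Let $\Gamma$ be the Schwartz function whose Fourier
transform is $m\chi$. Checking on each Fourier mode, we see that
\[
m(D)f(x)=\lambda^d\int_{\R^3}\Gamma(y)f(x-y/\lambda)\,\dd y .
\]
Minkowski's inequality gives the first bound. In particular
$\sum_{N\le3}\|\nabla^Nf\|_{L^p}\lesssim\lambda^3\|f\|_{L^p}$. The second bound
now follows from the interpolation inequality
\[
\|f\|_{W^{s,p}}\lesssim\|f\|_{L^p}^{1-s/3}\Big(\sum_{N\le3}\|\nabla^Nf\|_{L^p}\Big)^{s/3}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBV} R. Beekie, T. Buckmaster and V. Vicol,
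\emph{Weak solutions of ideal MHD which do not conserve magnetic helicity},
Ann. PDE 6 (2020), Paper No. 1.

\bibitem{BV} T. Buckmaster and V. Vicol,
\emph{Nonuniqueness of weak solutions to the Navier--Stokes equation},
Ann. of Math. 189 (2019), 101--144.

\bibitem{CLZ} W. Cao, Y. Li and D. Zhang,
\emph{Existence and non-uniqueness of probabilistically strong solutions to 3D
stochastic magnetohydrodynamic equations}, arXiv:2408.05450.

\bibitem{CDZ} W. Chen, Z. Dong and X. Zhu,
\emph{Sharp non-uniqueness of solutions to stochastic Navier--Stokes equations},
arXiv:2208.08321.

\bibitem{CL1} A. Cheskidov and X. Luo,
\emph{Nonuniqueness of weak solutions for the transport equation at critical
space regularity}, Ann. PDE 7 (2021), Paper No. 2.

\bibitem{CL2} A. Cheskidov and X. Luo,
\emph{Sharp nonuniqueness for the Navier--Stokes equations},
Invent. Math. 229 (2022), 987--1054.

\bibitem{DZ} G. Da Prato and J. Zabczyk,
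\emph{Stochastic Equations in Infinite Dimensions}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr.,
\emph{The Euler equations as a differential inclusion},
Ann. of Math. 170 (2009), 1417--1436.

\bibitem{El} W. M. Els\"asser, \emph{The hydromagnetic equations},
Phys. Rev. 79 (1950), 183.

\bibitem{FLS} D. Faraco, S. Lindberg and L. Sz\'ekelyhidi Jr.,
\emph{Bounded solutions of ideal MHD with compact support in space-time},
Arch. Ration. Mech. Anal. 239 (2021), 51--93.

\bibitem{GS} M. Giardi and L. Sz\'ekelyhidi Jr.,
\emph{$C^{1/5^-}$ convex integration solutions of ideal MHD}, arXiv:2604.12091.

\bibitem{HZZ1} M. Hofmanov\'a, R. Zhu and X. Zhu,
\emph{Nonuniqueness in law of stochastic 3D Navier--Stokes equations},
J. Eur. Math. Soc. 26 (2024), 163--260.

\bibitem{HZZ2} M. Hofmanov\'a, R. Zhu and X. Zhu,
\emph{Global-in-time probabilistically strong and Markov solutions to stochastic
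3D Navier--Stokes equations: existence and nonuniqueness},
Ann. Probab. 51 (2023), 524--579.

\bibitem{HZZ3} M. Hofmanov\'a, R. Zhu and X. Zhu,
\emph{Non-unique ergodicity for deterministic and stochastic 3D Navier--Stokes
and Euler equations}, arXiv:2208.08290.

\bibitem{LZZ1} Y. Li, Z. Zeng and D. Zhang,
\emph{Non-uniqueness of weak solutions to 3D magnetohydrodynamic equations},
arXiv:2112.10515.

\bibitem{LZZ2} Y. Li, Z. Zeng and D. Zhang,
\emph{Sharp non-uniqueness of weak solutions to 3D magnetohydrodynamic
equations}, arXiv:2208.00624.

\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr.,
\emph{Non-uniqueness for the transport equation with Sobolev vector fields},
Ann. PDE 4 (2018), Paper No. 18.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings},
Ann. of Math. 60 (1954), 383--396.

\bibitem{NY} Y. Nie and W. Ye,
\emph{Sharp and strong non-uniqueness for the magneto-hydrodynamic equations},
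arXiv:2208.00228.

\bibitem{Y1} K. Yamazaki,
\emph{Non-uniqueness in law of three-dimensional magnetohydrodynamics system
forced by random noise}, arXiv:2109.07015.

\bibitem{Y2} K. Yamazaki,
\emph{Stochastic magnetohydrodynamics system: cross and magnetic helicity in
ideal case; non-uniqueness up to Lions' exponents from prescribed initial data},
arXiv:2410.02196.

\end{thebibliography}

\end{document}
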